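# Curvelet Sparsity of Wave Propagators by a Change of Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candès and Demanet proved that the solution operator of a smooth symmetric hyperbolic system with characteristics of constant multiplicity has a curvelet matrix with two properties:

- the sorted entries of each row and column decay faster than any power;
- the significant entries lie along the Hamiltonian flows.

We give a short, self-contained proof, valid for all times and with the same exponential control of the constants. We write the system in coordinates that travel with a curvelet, expand its coefficients by Taylor's formula, and bound the error by an energy estimate. No pseudodifferential calculus or Fourier integral operators are needed, and caustics require no separate argument.

## 1 Introduction

We study the Cauchy problem

$$
Lu:=\partial_tu+\sum_{k=1}^2A_k(x)\,\partial_{x_k}u+B(x)u=0,\qquad u(0)=u_0, \tag{1.1}
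$$

where $x\in\mathbb R^2$ and $u$ takes values in $\mathbb C^m$. The matrices $A_k$ are Hermitian, and $A_k$, $B$ are smooth and bounded together with all their derivatives. We write $u(t)=E(t)u_0$ and take $t\ge0$; negative times follow by changing the signs of the coefficients.

### 1.1 Rays

Let $\lambda_1<\dots<\lambda_r$ be the distinct eigenvalues of the dispersion matrix $a(x,\xi)=\sum_kA_k(x)\xi_k$. We assume that their multiplicities are constant for $\xi\neq0$, in the uniform sense that

$$
\lambda_{\sigma+1}(x,\xi)-\lambda_\sigma(x,\xi)\ge c|\xi|,\qquad c>0. \tag{1.2}
$$

Constant multiplicity implies (1.2) on bounded sets of $x$. Uniformity at infinity is tacit in [4], where the reduced resolvents of $a$ are used as global symbols. The Appendix shows that the theorem is false without it.

By the contour integral formula for spectral projections, the $\lambda_\sigma$ and the orthogonal eigenprojections $\Pi_\sigma$ are smooth, with all derivatives bounded on $|\xi|=1$. They are homogeneous in $\xi$ of degrees one and zero. For $p=(x,\xi)$, the $\sigma$th *ray* $p_\sigma(t)$ is the solution of

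$$
\dot x=\nabla_\xi\lambda_\sigma(x,\xi),\qquad \dot\xi=-\nabla_x\lambda_\sigma(x,\xi) \tag{1.3}
$$

that starts at $p$.

### 1.2 Curvelets and Hyperbolic Systems

A curvelet $\varphi_\mu$ is centered at a point $(x_\mu,\xi_\mu)$ of phase space, which we also call $\mu$. Given $p=(x,\xi)$ and $p'=(x',\xi')$, put $e=\xi/|\xi|$ and $e'=\xi'/|\xi'|$, and let $\rho_+$ and $\rho_-$ be the larger and the smaller of $|\xi|,|\xi'|$. The dyadic-parabolic distance is

$$
\omega(p,p')=\frac{\rho_+}{\rho_-}\bigl(1+\rho_-\,d(p,p')\bigr),\qquad
d(p,p')=|e-e'|^2+|x-x'|^2+|e\cdot(x-x')|. \tag{1.4}
$$

In [4] angles are measured modulo $\pi$. Distinguishing $e$ from $-e$ only strengthens the estimate below.

With $(\mathbf e_\nu)$ the standard basis of $\mathbb C^m$, the curvelet matrix is

$$
E(t;\mu,\nu;\mu',\nu')=\langle\varphi_\mu\mathbf e_\nu,\;E(t)\varphi_{\mu'}\mathbf e_{\nu'}\rangle .
$$

Throughout, $C$ may depend on the system, on the frame and on integer orders such as $N$ and $M$. It never depends on $t$, on curvelet indices or on points of phase space.

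**Theorem 1.1** (Candès and Demanet [4, Theorem 1.1]). *Under the assumptions above, the following hold for all $t\ge0$.*

- *Sparsity. If $|b|_{(n)}$ is the $n$th largest modulus in a row or column $b$ of the curvelet matrix, then for every $M$,*

$$
|b|_{(n)}\le Ce^{Ct}\,n^{-M}\qquad\text{for all } n\ge1. \tag{1.5}
$$

- *Organization. For every $N$,*

$$
|E(t;\mu,\nu;\mu',\nu')|\le Ce^{Ct}\sum_{\sigma=1}^r\omega\bigl(\mu,\mu'_\sigma(t)\bigr)^{-N}. \tag{1.6}
$$

The point $\mu'_\sigma(t)$ may also be rounded to a nearest curvelet index; see the Appendix.

### 1.3 Strategy

A curvelet is a Schwartz *profile* that has been translated, rotated and parabolically dilated. We look for the solution as a sum of $r$ such functions, one on each ray.

- In coordinates attached to a ray, (1.1) reduces at leading order to a one-dimensional Schrödinger equation with a quadratic Hamiltonian. This equation preserves the Schwartz class for all times.
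- Solving it reduces the error by a factor $2^{-j/2}$ at scale $j$. After finitely many repetitions, the energy estimate for (1.1) disposes of what remains.
- Two such functions with distant centers are separated in space or in frequency. Their inner product is therefore small by the Cauchy–Schwarz inequality.

### 1.4 Inspiration and Relation to Other Work

The proof in [4] diagonalizes the system to infinite order with pseudodifferential operators and builds Lax's short-time parametrix [15] for each mode. It then proves a sparsity theorem for Fourier integral operators, using a second, compactly supported family of atoms. Long times are reached by multiplying matrices, which requires a composition inequality for $\omega$ and the invariance of $\omega$ under the flows. None of these steps occurs here.

The distance $\omega$ and the transport of parabolic wave packets along rays go back to Smith [18, 19]. Other proofs of matrix or kernel decay for Fourier integral operators are given by Guo and Labate [11] and by Hassell, Portal and Rozendaal [13]. Geba and Tataru [9] obtain such bounds for scalar half-wave equations through a calculus built on a phase-space transform; see [17] for a recent use. These results concern the scalar step, and to deduce Theorem 1.1 from them one must still decouple the system. Elastic waves in rough media are treated by decoupling in [3].

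Our main tool is classical. Expansions about a single ray underlie Gaussian beams [16] and semiclassical wave packets [5], also for systems [2, 8, 12]. The three-term ansatz in Lemma 4.3 and the identities (4.6) are standard in diffractive geometric optics [7], and we transport eigenspaces as Kato does [14]. The closest model is the short-pulse expansion of Alterman and Rauch [1]. There the correctors are obstructed by small divisors, which do not arise for a curvelet because its spectrum stays away from zero. For curvelets, a beam-like approximation derived from a Fourier integral operator appears in [6].

Our contribution is to observe that this expansion, carried out in the coordinates of the curvelet itself, proves all of Theorem 1.1. We also give a brief proof of near orthogonality, a property established in [4, 10], that needs no integration by parts.

### 1.5 Contents

Section 2 defines curvelets and molecules and proves near orthogonality. Section 3 motivates the construction, and Section 4 proves the theorem. Section 5 discusses the scope of the method. The Appendix settles two points about the statement and is not used in the proof.

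## 2 Curvelets

From now on $z$ and $\zeta$ are the running space and frequency variables, while $(x,\xi)$ denotes a center. On the Schwartz class $\mathcal S$ we use the norms

$$
\|u\|_n=\sum_{|\alpha|+|\beta|\le n}\|z^\alpha\partial^\beta u\|_{L^2}.
$$

### 2.1 Definition

Given $p=(x,\xi)$, let $\epsilon=|\xi|^{-1/2}$ and let $e^\perp$ be $e$ rotated by $\pi/2$. Define coordinates $y$ and a unitary map $T_p$ by

$$
z=x+\epsilon^2y_1e+\epsilon y_2e^\perp,\qquad (T_pU)(z)=|\xi|^{3/4}U(y). \tag{2.1}
$$

Then $|\widehat{T_pU}(\zeta)|=|\xi|^{-3/4}|\hat U(\eta)|$, where $\zeta=\eta_1\xi+\epsilon^{-1}\eta_2e^\perp$. Put $I=[1/4,2]$, and call $U$ *band-limited* if $\hat U(\eta)=0$ whenever $\eta_1\notin I$.

The fine-scale indices are $\mu=(j,k,\ell)$ with $j\ge j_0\ge0$, $k\in\mathbb Z^2$ and $0\le\ell<2^{\lfloor j/2\rfloor}$. The unit vector $e_\mu$ has angle $2\pi\ell\,2^{-\lfloor j/2\rfloor}$, and for fixed $\delta_1,\delta_2>0$,

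$$
\xi_\mu=2^je_\mu,\qquad x_\mu=2^{-j}\frac{k_1}{\delta_1}\,e_\mu+2^{-j/2}\frac{k_2}{\delta_2}\,e_\mu^\perp .
$$

The curvelets of [4] are $\varphi_\mu=T_\mu g_j$, where, with $h=2^{-j/2}$,

$$
\hat g_j(\eta)=W_1\bigl(|\eta_1+ih\eta_2|\bigr)\,W_2\bigl(2^{\lfloor j/2\rfloor}\arg(\eta_1+ih\eta_2)\bigr).
$$

The smooth windows $W_1,W_2$ are supported in $[1/2,2]$ and $[-1,1]$. Hence $\hat g_j$ is supported in $I\times[-3,3]$, where $h^{-1}\arg(\eta_1+ih\eta_2)$ is smooth up to $h=0$. It follows that *the $g_j$ are band-limited and form a bounded subset of $\mathcal S$.* We use nothing else about them.

The coarse-scale curvelets are the translates of one Schwartz function by $x_\mu=2^{-j_0}k$. We assign them $j=j_0$ and $\xi_\mu=(2^{j_0},0)$.

### 2.2 Curvelet Molecules

We measure concentration at $p=(x,\xi)$ with one weight in space and one in frequency:

$$
X_p(z)=1+|\xi|\,|z-x|^2+|\xi\cdot(z-x)|,\qquad
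Y_p(\zeta)=1+|\xi|^{-1}\Bigl(1+\min_{s\in I}|\zeta-s\xi|^2\Bigr).
$$

The *molecule norm* is

$$
\|u\|_{p,N}=\|X_p^Nu\|_{L^2}+\|Y_p^N\hat u\|_{L^2}.
$$

In the coordinates (2.1) we have $X_p=1+\epsilon^2y_1^2+y_2^2+|y_1|$, and $Y_p=1+\epsilon^2+\eta_2^2$ when $\eta_1\in I$. Therefore

$$
\|T_pU\|_{p,N}\le C(1+|\xi|^{-1})^N\|U\|_{2N}\qquad\text{for band-limited }U. \tag{2.2}
$$

For error terms, crude bounds suffice. With $\Lambda_p=(|\xi|+|\xi|^{-1})(1+|x|^2)$, all Schwartz functions satisfy

$$
\|u\|_{p,N}\le C\Lambda_p^N\|u\|_{2N},\qquad \|T_pU\|_n\le C\Lambda_p^n\|U\|_n. \tag{2.3}
$$

The first bound holds because $X_p\le C\Lambda_p(1+|z|^2)$ and $Y_p\le C\Lambda_p(1+|\zeta|^2)$. The second is the chain rule.

In particular, $\|\varphi_\mu\|_{\mu,N}\le C$. This follows from (2.2) at fine scales, and from (2.3) and translation invariance at the coarse scale.

### 2.3 Near Orthogonality of Molecules

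**Lemma 2.1.** *For all $p,p'$ and $N$,*

$$
|\langle u,u'\rangle|\le C\,\omega(p,p')^{-N}\,\|u\|_{p,3N}\,\|u'\|_{p',3N}.
$$

*Proof.* Let $X=\min_zX_pX_{p'}$ and $Y=\min_\zeta Y_pY_{p'}$. The Cauchy–Schwarz inequality, applied in space or in frequency, gives

$$
|\langle u,u'\rangle|\le\max(X,Y)^{-3N}\|u\|_{p,3N}\|u'\|_{p',3N}.
$$

So it suffices to show that $\omega\le CY^2(X+Y)$.

The minimizing $\zeta$ provides $s,s'\in I$ with $|s\xi-s'\xi'|^2\le4\rho_+Y$. On the other hand,

$$
|s\xi-s'\xi'|\ge\tfrac12\max(s|\xi|,s'|\xi'|)\,|e-e'|\ge\tfrac18\rho_+|e-e'|.
$$

Hence $\rho_+|e-e'|^2\le CY$. If $\rho_+\ge16\rho_-$, then also $|s\xi-s'\xi'|\ge\rho_+/8$, so $\rho_+\le CY$. Since $1/\rho_-\le Y$, we have $\rho_+/\rho_-\le CY^2$ in every case.

At the minimizing $z$, use $|x-x'|^2\le2|z-x|^2+2|z-x'|^2$ and

$$
|e\cdot(x-x')|\le|e\cdot(z-x)|+|e'\cdot(z-x')|+|e-e'|^2+|z-x'|^2 .
$$

These give $\rho_-d\le C(X+Y)$, and the bound on $\omega$ follows. ∎

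## 3 Heuristics

Consider the half-wave equation $\partial_tu+i\sqrt{-\Delta}\,u=0$. Writing $u=T_{p(t)}U$ along the ray $p(t)=(x+te,\xi)$, we find

$$
\hat U(t,\eta)=\exp\Bigl(-it\epsilon^{-2}\bigl(\sqrt{\eta_1^2+\epsilon^2\eta_2^2}-\eta_1\bigr)\Bigr)\hat U(0,\eta).
$$

For $\eta_1\in I$ the multiplier tends to $\exp(-it\eta_2^2/2\eta_1)$ as $\epsilon\to0$. The scale has disappeared, leaving a free Schrödinger evolution along the ridge of the curvelet.

Variable coefficients add a quadratic potential and a dilation to this limit. For a system, a large term $\epsilon^{-2}(a-\lambda)\partial_{y_1}$ also appears. It is invertible on the other polarizations, so errors in those directions can be removed by division. The next section makes this precise.

## 4 Representation of Linear Hyperbolic Systems

### 4.1 Main result

Theorem 1.1 will follow from the fact that a curvelet evolves into $r$ molecules.

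**Theorem 4.1.** *For every $N$ and all $\mu',\nu'$, one can write*

$$
E(t)\varphi_{\mu'}\mathbf e_{\nu'}=\sum_{\sigma=1}^ru_\sigma(t),\qquad \|u_\sigma(t)\|_{\mu'_\sigma(t),N}\le Ce^{Ct}.
$$

### 4.2 The energy estimate

One standard estimate serves both for the system and for its Schrödinger limit.

**Lemma 4.2.** *Let $P$ be either $\sum_kA_k\partial_{z_k}+B$ on $\mathbb R^2$, or*

$$
ic_1(t)\tau^2+c_2(t)\tau\partial_\tau-ic_3(t)\partial_\tau^2+\Gamma(t),\qquad \tau\in\mathbb R,
$$

*where the real scalars $c_1,c_2,c_3$ and the matrix $\Gamma$ are smooth and bounded on $t\ge0$. For $u(0)\in\mathcal S$ and $f\in C^\infty([0,\infty);\mathcal S)$, the equation $\partial_tu+Pu=f$ has a unique solution in $C^\infty([0,\infty);\mathcal S)$, and*

$$
\|u(t)\|_n\le Ce^{Ct}\Bigl(\|u(0)\|_n+\int_0^t\|f(t')\|_n\,dt'\Bigr).
$$

*The constant depends only on $n$ and on the bounds for the coefficients.*

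*Proof.* In both cases $P+P^*$ is bounded on $L^2$. If $Z=z^\alpha\partial^\beta$ has total degree at most $n$, Leibniz's rule shows that $[P,Z]$ is a combination of such monomials with bounded coefficients. Thus

$$
\frac{d}{dt}\|Zu\|_{L^2}^2=2\operatorname{Re}\langle Zf-PZu+[P,Z]u,\,Zu\rangle\le C\|u\|_n\bigl(\|u\|_n+\|f\|_n\bigr).
$$

Summing over $Z$ and applying Gronwall's inequality gives the estimate and uniqueness.

For existence, let $J$ be the projection onto the first few eigenspaces of the Hermite operator $\Omega=|z|^2-\Delta$. Solve the finite-dimensional system $\partial_tu+JPu=Jf$ with initial value $Ju(0)$. Since $J$ commutes with $\Omega$ and $\|\Omega^nu\|_{L^2}\asymp\|u\|_{2n}$, the same computation applies with $Z=\Omega^n$. It bounds $u$, and then $\partial_tu$, in $\mathcal S$ on compact time intervals, uniformly in $J$. The Arzelà–Ascoli theorem yields a solution as $J$ increases to the identity. Smoothness in $t$ follows from the equation. ∎

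### 4.3 The system seen from a ray

Fix a fine-scale index $\mu'$ and put $h=2^{-j'/2}$. Fix also an eigenvalue $\lambda=\lambda_\sigma$ and its ray $p(t)=(x(t),\xi(t))$ from $\mu'$. The quantities $e$ and $\epsilon$ now depend on $t$. We evaluate $\lambda$, its derivatives and $\Pi=\Pi_\sigma$ at $\bar p=(x(t),e(t))$.

With $\kappa_1=-e\cdot\nabla_x\lambda$ and $\kappa_2=e^\perp\cdot\nabla_x\lambda$, equations (1.3) become

$$
\dot x=\nabla_\xi\lambda,\qquad \dot e=-\kappa_2e^\perp,\qquad \dot\epsilon=-\tfrac12\kappa_1\epsilon,\qquad\epsilon(0)=h. \tag{4.1}
$$

Call a function of $t$ *regular* if it and each of its derivatives are bounded, uniformly in $\mu'$. By (4.1), a function of $\bar p$ that is bounded with all its derivatives is regular. Moreover $|x(t)-x(0)|\le Ct$ and $(\epsilon/h)^{\pm1}\le e^{Ct}$.

Let $\mathcal P$ be the class of families $U(t,y)$, indexed by $\mu'$, that are band-limited for each $t$ and satisfy

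$$
\|\partial_t^lU(t)\|_n\le Ce^{Ct}\qquad\text{for all } l,n.
$$

Write $\partial_1,\partial_2$ for the derivatives in $y$. The class $\mathcal P$ is preserved by $\partial_t$, $\partial_1$, $\partial_1^{-1}$ and $\partial_2$. It is also preserved by multiplication by $y_1$, $y_2$, regular functions and $(\epsilon/h)^{\pm1}$. In particular, $\epsilon\mathcal P=h\mathcal P\subset\mathcal P$.

**Change of variables.** Differentiate $y_1=\xi\cdot(z-x)$ and $y_2=\epsilon^{-1}e^\perp\cdot(z-x)$ at fixed $z$. With Euler's identity $e\cdot\nabla_\xi\lambda=\lambda$, we get

$$
\partial_ty_1=-\epsilon^{-2}\bigl(\lambda+\nabla_x\lambda\cdot(z-x)\bigr),\qquad
\partial_ty_2=\tfrac12\kappa_1y_2+\epsilon\kappa_2y_1-\epsilon^{-1}\nabla_\xi\lambda\cdot e^\perp .
$$

Therefore $LT_{p(t)}=T_{p(t)}\mathcal L$, where

$$
\begin{aligned}
\mathcal L={}&\epsilon^{-2}\bigl[a(z,e)-\lambda-\nabla_x\lambda\cdot(z-x)\bigr]\partial_1
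+\epsilon^{-1}\bigl[a(z,e^\perp)-\nabla_\xi\lambda\cdot e^\perp\bigr]\partial_2\\
&+\partial_t+\tfrac34\kappa_1+\bigl(\tfrac12\kappa_1y_2+\epsilon\kappa_2y_1\bigr)\partial_2+B(z).
\end{aligned} \tag{4.2}
$$

**Taylor expansion.** Fix $M\ge1$. Define $\mathcal L^\sharp$ by replacing $A_k(z)$ and $B(z)$ in (4.2) with their Taylor polynomials of degree $M+1$ at $x(t)$. Its coefficients are polynomials in $y$, so it preserves band-limitedness. Since $z-x=\epsilon(\epsilon y_1e+y_2e^\perp)$, the Taylor remainders carry a factor $\epsilon^{M+2}$. Hence

$$
\|(\mathcal L-\mathcal L^\sharp)U(t)\|_n\le Ce^{Ct}h^M\qquad\text{for }U\in\mathcal P. \tag{4.3}
$$

To sort the powers of $\epsilon$, expand

$$
H(w):=a(\bar p+w)-\lambda-\nabla\lambda\cdot w=H_0+H_1(w)+H_2(w)+O(|w|^3),\qquad w\in\mathbb R^4,
$$

with $H_l$ homogeneous of degree $l$. Put

$$
D=\partial_2\partial_1^{-1},\qquad \mathbf w=(y_2e^\perp,\,De^\perp),\qquad \mathbf w'=(y_1e,\,0).
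$$

The function $H$ is affine in its frequency argument, and the first line of (4.2) is exactly $\epsilon^{-2}H(\epsilon\mathbf w+\epsilon^2\mathbf w')\partial_1$, with $D$ written to the right of all coefficients. Consequently

$$
\mathcal L^\sharp=\epsilon^{-2}H_0\partial_1+\epsilon^{-1}H_1(\mathbf w)\partial_1+\mathcal L_2+\epsilon\mathcal L_3, \tag{4.4}
$$

where

$$
\mathcal L_2=\partial_t+\tfrac34\kappa_1+\tfrac12\kappa_1y_2\partial_2+B(x)+\bigl(H_1(\mathbf w')+H_2(\mathbf w)\bigr)\partial_1. \tag{4.5}
$$

The coefficients of the differential operator $\mathcal L_3$ are polynomials in $(\epsilon,y)$ with regular coefficients. Thus $\mathcal L_2$ and $\mathcal L_3$ preserve $\mathcal P$.

**Two matrix identities.** The kernel of $H_0=a(\bar p)-\lambda$ is the range of $\Pi$. Let

$$
R=\sum_{\sigma'\ne\sigma}(\lambda_{\sigma'}-\lambda)^{-1}\Pi_{\sigma'},
$$

evaluated at $\bar p$. Then $H_0R=RH_0=1-\Pi$, and $R$ is regular by (1.2). We claim that for $w\in\mathbb R^4$,

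$$
\Pi H_1(w)\Pi=0,\qquad \Pi\bigl(H_2(w)-H_1(w)RH_1(w)\bigr)\Pi=q(w)\Pi, \tag{4.6}
$$

where $q(w)=\frac12\nabla^2\lambda(w,w)$ is a real scalar.

To see this, expand $\Pi_\sigma(\bar p+w)=\Pi+\Pi'(w)+O(|w|^2)$ in the eigenvalue equation

$$
H(w)\,\Pi_\sigma(\bar p+w)=\bigl(q(w)+O(|w|^3)\bigr)\Pi_\sigma(\bar p+w).
$$

The linear terms give $H_0\Pi'+H_1\Pi=0$. Multiplying on the left by $\Pi$ and by $R$ yields $\Pi H_1\Pi=0$ and $(1-\Pi)\Pi'=-RH_1\Pi$. The quadratic terms, multiplied on the left by $\Pi$, give $\Pi H_1\Pi'+\Pi H_2\Pi=q\Pi$. Since $\Pi H_1=\Pi H_1(1-\Pi)$, this is (4.6).

### 4.4 Gaining one power of the scale

**Lemma 4.3.** *Let $F,G\in\mathcal P$, with $G$ independent of $t$. There is $U\in\mathcal P$ such that*

$$
\mathcal L^\sharp U-F\in h\mathcal P,\qquad U(0)-\Pi(0)G\in h\mathcal P.
$$

*Proof.* Put $K=\mathcal L_2-H_1(\mathbf w)RH_1(\mathbf w)\partial_1$. Suppose we have $V\in\mathcal P$ with

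$$
V=\Pi V,\qquad \Pi KV=\Pi F,\qquad V(0)=\Pi(0)G. \tag{4.7}
$$

Set

$$
U=V-\epsilon RH_1(\mathbf w)V+\epsilon^2R\,\partial_1^{-1}(F-KV).
$$

This has the required initial value. By (4.4), modulo $h\mathcal P$,

$$
\mathcal L^\sharp U\equiv\epsilon^{-2}H_0\partial_1V+\epsilon^{-1}\Pi H_1(\mathbf w)\partial_1V+KV+(1-\Pi)(F-KV).
$$

The first two terms vanish because $H_0\Pi=0$ and $\Pi H_1\Pi=0$. The last two add up to $F$ by (4.7). It remains to find $V$.

We compute $\Pi K$ on the range of $\Pi$. The first identity in (4.6) removes the term $H_1(\mathbf w')$. The second applies to $\mathbf w$ once $D$ has been moved to the right of $y_2$. Since $[D,y_2]\partial_1=1$, this reordering contributes only a regular matrix. So whenever $V=\Pi V$,

$$
\Pi KV=\Pi\partial_tV+QV+\Pi\Gamma\Pi V,\qquad
Q=c_1y_2^2\partial_1+c_2y_2\partial_2+c_3\partial_2^2\partial_1^{-1},
$$

with regular real scalars $c_1,c_2,c_3$ and a regular matrix $\Gamma$.

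We define $V$ by

$$
\partial_tV+QV+(\Pi\Gamma\Pi-\dot\Pi)V=\Pi F,\qquad V(0)=\Pi(0)G. \tag{4.8}
$$

To solve this, take the Fourier transform in $y_1$, with dual variable $s\in I$, and substitute $\tau=\sqrt s\,y_2$. This is an isomorphism from band-limited Schwartz functions onto Schwartz functions of $(s,\tau)$ that vanish for $s\notin I$. It turns $Q$ into

$$
ic_1\tau^2+c_2\tau\partial_\tau-ic_3\partial_\tau^2,
$$

which does not involve $s$. Lemma 4.2 therefore provides a solution for each $s$, equal to zero for $s\notin I$, and bounds it together with all its $s$-derivatives. The equation then bounds the $t$-derivatives. Hence $V\in\mathcal P$.

Finally, differentiating $\Pi^2=\Pi$ gives $\Pi\dot\Pi=\dot\Pi(1-\Pi)$. By (4.8), the function $V'=(1-\Pi)V$ thus satisfies

$$
\partial_tV'+QV'+\dot\Pi V'=0,\qquad V'(0)=0.
$$

Uniqueness gives $V'=0$, so $V=\Pi V$ and $\Pi\dot\Pi V=0$. Multiplying (4.8) by $\Pi$ now gives (4.7). ∎

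### 4.5 Proof of Theorem 4.1

The hypotheses are translation invariant, so we may assume $x_{\mu'}=0$. Write $p_\sigma=\mu'_\sigma(t)$, and let $\mathcal L_\sigma$, $\mathcal L_\sigma^\sharp$ be the operators attached to this ray. By (4.1), $\Lambda_{p_\sigma}\le Ce^{Ct}h^{-2}$.

If $\mu'$ is a coarse index, take $u_1$ to be the whole solution. Lemma 4.2 and (2.3) give the required bound.

Otherwise take $M=6N$. We claim that for each $l\ge0$ there are $U_\sigma,F_\sigma,G\in\mathcal P$ with

$$
\mathcal L_\sigma^\sharp U_\sigma=h^lF_\sigma\quad(1\le\sigma\le r),\qquad
\sum_\sigma U_\sigma(0)-g_{j'}\mathbf e_{\nu'}=h^lG.
$$

For $l=0$, take $U_\sigma=0$. To pass from $l$ to $l+1$, subtract from $U_\sigma$ the profile given by Lemma 4.3 for $(F_\sigma,G)$, multiplied by $h^l$. All the rays start at the same point, where $\sum_\sigma\Pi_\sigma=1$. So both errors gain a factor $h$, which proves the claim.

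Stop at $l=M$, and let

$$
v(t)=E(t)\varphi_{\mu'}\mathbf e_{\nu'}-\sum_\sigma T_{p_\sigma}U_\sigma(t).
$$

Then

$$
v(0)=-h^MT_{\mu'}G,\qquad Lv=-\sum_\sigma T_{p_\sigma}\mathcal L_\sigma U_\sigma,
$$

and $\|\mathcal L_\sigma U_\sigma\|_{2N}\le Ce^{Ct}h^M$ by (4.3). Lemma 4.2 and the second bound in (2.3) give $\|v(t)\|_{2N}\le Ce^{Ct}h^{M-4N}$. The first bound in (2.3) then gives

$$
\|v(t)\|_{p_1,N}\le Ce^{Ct}h^{M-6N}=Ce^{Ct}.
$$

By (2.2), also $\|T_{p_\sigma}U_\sigma\|_{p_\sigma,N}\le Ce^{Ct}$. Take $u_1=T_{p_1}U_1+v$, and $u_\sigma=T_{p_\sigma}U_\sigma$ for $\sigma>1$. ∎

### 4.6 Proof of Theorem 1.1

*Organization.* Apply Theorem 4.1 with $3N$ in place of $N$, and pair each $u_\sigma$ with $\varphi_\mu\mathbf e_\nu$ using Lemma 2.1. This gives (1.6).

*Sparsity of columns.* For any $p=(x,\xi)$ and $S\ge1$, at most $CS^3$ indices satisfy $\omega(\mu,p)\le S$. Indeed, this inequality forces

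$$
|\xi|/S\le2^j\le S|\xi|,\qquad |e_\mu-e|,\ |x_\mu-x|\le S^{1/2}2^{-j/2},\qquad |e_\mu\cdot(x_\mu-x)|\le S2^{-j}.
$$

These conditions leave at most $CS$ choices of $j$, then $CS^{1/2}$ of $\ell$, and then $CS^{3/2}$ of $k$. Coarse indices add at most $CS$.

By (1.6), all but $C_0S^3$ entries of a column therefore have modulus at most $Ce^{Ct}S^{-N}$. For $n\ge2C_0$, choose $S=(n/2C_0)^{1/3}$ and $N\ge3M$ to obtain (1.5). For smaller $n$, use (1.6) and $\omega\ge1$.

*Sparsity of rows.* The adjoint $E(t)^*$ is the solution operator of the system with coefficients $-A_k$ and $B^*-\sum_k\partial_{x_k}A_k$. That system satisfies the same hypotheses, and the columns of its curvelet matrix are the conjugates of the rows of ours. ∎

## 5 Discussion

Caustics play no role because the only geometric objects in the proof are the $r$ rays from one point. The focusing of nearby rays is recorded in the linear equation (4.8), which is solvable for all times. The gap (1.2) is likewise used only along those $r$ rays. If one assumes constant multiplicity without uniformity, the same proof gives (1.6) for $t$ and $x_{\mu'}$ in bounded sets.

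The method uses the differential equation directly, so it does not reprove the separate theorem of [4] on general Fourier integral operators. It also uses more derivatives of the coefficients as $N$ grows. For rough media, the methods of [9, 19] are still needed.

## 6 Appendix

### 6.1 The gap must be uniform

Take $B=0$ and

$$
a(x,\xi)=\begin{pmatrix}\xi_2&b(x_1)\xi_1\\ b(x_1)\xi_1&-\xi_2\end{pmatrix},\qquad b(x_1)=\frac1{1+x_1^2}.
$$

The eigenvalues $\pm(\xi_2^2+b^2\xi_1^2)^{1/2}$ are simple for all $\xi\ne0$. Let $\mu'=(j,(k_1,0),0)$ with $j$ even, and let $t=1/\delta_2$. Both rays from $\mu'$ keep $\xi_2=0$ and $x_2=0$. The translate $\varphi_{\mu'}(z_1,z_2-t)$ is a curvelet $\varphi_\mu$, and $\omega(\mu,\mu'_\sigma(t))\ge2^jt^2$ for both $\sigma$.

As a function of time, $\varphi_{\mu'}(z_1,z_2-t)\mathbf e_1$ solves (1.1) up to an error of norm $\|b\,\partial_{z_1}\varphi_{\mu'}\|_{L^2}$. For fixed $j$, this tends to zero as $k_1\to\infty$. By the energy estimate, $E(t;\mu,1;\mu',1)$ tends to $\|g_j\|_{L^2}^2$, which is bounded below as $j\to\infty$. So (1.6) fails.

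### 6.2 Rounding to an index

The inequality

$$
|e\cdot(x-x'')|\le|e\cdot(x-x')|+|e'\cdot(x'-x'')|+|e-e'|\,|x'-x''|
$$

gives $d(p,p'')\le C\bigl(d(p,p')+d(p',p'')\bigr)$. Writing $\omega=\rho_+/\rho_-+\rho_+d$, we obtain

$$
\omega(p,p'')\le C\,\omega(p,p')\,\omega(p',p'').
$$

A nearest index $\tilde\mu$ to $\mu'_\sigma(t)=(x,\xi)$ satisfies $\omega(\mu'_\sigma(t),\tilde\mu)\le C(1+|\xi|^{-1})\le Ce^{Ct}$. Hence (1.6) remains true with $\tilde\mu$ in place of $\mu'_\sigma(t)$.
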